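\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HS}{\mathcal{L}_2}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\tnu}{\widetilde\nu}
\newcommand{\dBL}{d_{\mathrm{BL},X}}
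\DeclareMathOperator{\Law}{Law}

\title[Sharp stationary scaling for Hamiltonian transport]
{Sharp small-forcing asymptotics for invariant measures of radially
stabilized Hamiltonian transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H15; Secondary 35Q35, 37L40, 60G10}
\keywords{Radial It\^o noise, invariant measures, small-forcing limit,
Cauchy law, optimal rate, random time change}

\begin{document}

\begin{abstract}
We determine the speed of the small-forcing limit for inviscid transport
equations with a quadratic drift, a stabilizing radial It\^o noise, and an
additive noise of amplitude $\eta$. Chen and Gao showed that the rescaled
invariant measures approach a Cauchy law at the rate
$\eta^\vartheta\log\eta^{-1}$, with an exponent $\vartheta<1/12$. Under the
same hypotheses we prove that the bounded--Lipschitz distance equals
$(c+o(1))\eta^{1/2}$, uniformly over all invariant measures, and we compute
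$c$. The constant is positive exactly when the nonlinearity maps some forced
state out of the forced subspace. In that case we also find the exact order of
the fractional Wasserstein distances, which has a transition at the exponent
$1/2$. The square-root bound extends to stationary paths, and the measures
converge in the strong Hilbert space as well. The rate is attained for
two-dimensional Euler, surface quasi-geostrophic, ideal magnetohydrodynamic,
EPDiff, Camassa--Holm, Degasperis--Procesi, and Hunter--Saxton dynamics. For
these equations the exponent $1/2$ is optimal even among forcings with dense
range.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}
A scalar It\^o noise proportional to the state can control an inviscid equation
without smoothing it. Glatt-Holtz and Vicol \cite{GHV} used a linear noise of
this kind to obtain global solutions of the Euler equations with high
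probability. Bagnara, Maurelli, and Xu \cite{BMX} showed that a superlinear
one excludes blow-up almost surely. Invariant measures for related models have
since been studied for Camassa--Holm \cite{APT}, Euler \cite{KTW}, and
three-dimensional Navier--Stokes equations \cite{BFZ}.

A combination of additive and multiplicative noise tends to produce heavy
tails. Dunlap and Mukherjee \cite{DM} found Cauchy statistics for a heat
equation of this type. Chen and Gao \cite{CG} treated a general class of
Hamiltonian transport equations and proved that all invariant measures,
rescaled by the forcing amplitude, converge to one infinite-dimensional Cauchy
law. Their estimate has a small exponent, which depends on the strength of the
stabilization, and it comes with no lower bound. The purpose of this paper is
to identify the leading term of the error.

\subsection{The stochastic model and the forced subspace}
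For real separable Hilbert spaces $V\Subset X$, the equation of \cite{CG} is
\[
 \dd U+F(U)\dd t=\psi(\rho(U))U\dd W_t+\eta G\dd B_t,\qquad 0<\eta\le1 .
\]
The drift $F:V\to X$ is quadratic, the functional $\rho$ is one-homogeneous,
and $G\in\HS(\fU,V)$. The Brownian motions $W$ and $B$ are independent, the
first real and the second cylindrical on a separable Hilbert space $\fU$. We
work with $v=U/\eta$, which satisfies
\begin{equation}\label{eq:scaled}
 \dd v+\eta F(v)\dd t=a_\eta(v)v\dd W_t+G\dd B_t,
 \qquad a_\eta(v)=\psi(\eta\rho(v)).
\end{equation}
Write $\cJ_\eta$ for the set of its invariant probabilities on $V$, and put
$a_0=\psi(0)$. The limit found in \cite{CG} is
\begin{equation}\label{eq:nustar}
 \nu_*=\Law\Bigl(\frac{Z}{a_0|\zeta|}\Bigr),\qquad
 Z\sim\mathcal N(0,GG_V^*),\quad \zeta\sim\mathcal N(0,1)\ \text{independent},
\end{equation}
where $G_V^*:V\to\fU$ is the adjoint of $G$. For $q\in(0,1)$ in a range fixed
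by $\psi$, and for $\eta\le e^{-1}$, \cite[Theorem~4.2]{CG} gives the
bounded--Lipschitz estimate
\begin{equation}\label{eq:CG-rate}
 \sup_{\nu\in\cJ_\eta}\dBL(\nu,\nu_*)\le K(1+\log\eta^{-1})\eta^\vartheta,
 \qquad \frac1\vartheta=1+\frac2q+\frac{1+2a_0^2}{q(1-q)a_0^2}.
\end{equation}
Since $1/\vartheta>1+4/q+2/(1-q)\ge7+4\sqrt2$, this exponent is always less
than $1/12$.

The true error is governed by the \emph{forced subspace} $\cH$, the closure of
$G\fU$ in $X$. Let $\Pi$ be the $X$-orthogonal projection onto $\cH$, let
$\Pi^\perp=I-\Pi$, and define
\begin{equation}\label{eq:mG}
 m_G=\E\|\Pi^\perp F(Z)\|_X^{1/2}.
\end{equation}
The law $\nu_*$ is carried by $\cH$, and $m_G$ measures how strongly the
nonlinearity pushes states away from that subspace.

\subsection{Analytical strategy and the square-root scale}
The exponent $1/2$ has a simple heuristic explanation. A stationary state has
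size of order $R$ with probability of order $1/R$, and the drift then displaces
it by about $\eta R^2$. A bounded Lipschitz observable records an error of
order $R^{-1}\min(1,\eta R^2)$. This is largest at $R=\eta^{-1/2}$. Four
ingredients turn the heuristic into an exact formula.

The first is a tail bound of order $1/R$ for every invariant measure, valid up
to $R=1/\eta$. The second is a change of clock. In the time
$\int a_\eta(v)^2\dd t$ the radial noise is exactly linear, and the energy has
coefficients of linear growth, however fast $\psi$ grows. The nonlinear and
linear flows can then be compared over an infinite time interval, with no exit
time.

The third is a first-order expansion at large amplitude. Its component normal
to $\cH$ involves an exponential functional of Brownian motion, whose law
supplies the constant. The fourth is the observation that the component tangent
to $\cH$ does not contribute. It can be as large as the normal component along
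trajectories, but it is absorbed in law by the much larger Gaussian spread of
the state.

\subsection{Main results and organization}
The conclusions below hold under the hypotheses of \cite[Theorem~4.2]{CG}, and
they are uniform over $\nu\in\cJ_\eta$. We write $q_*$ for the supremum of the
admissible exponents $q$.

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \emph{The exact bounded--Lipschitz error.}
Theorem~\ref{thm:main} replaces \eqref{eq:CG-rate} by
\begin{equation}\label{eq:intro-main}
 \dBL(\nu,\nu_*)=\Bigl(\frac{4\sqrt2}{a_0^2}\,m_G+o(1)\Bigr)\eta^{1/2},
 \qquad\eta\downarrow0 .
\end{equation}
The feedback enters the leading term only through $a_0$. The formula rests on
Theorem~\ref{thm:normal}, which gives
\[
 \nu\bigl(\|\Pi^\perp v\|_X>\delta\bigr)
 =\Bigl(\frac{2m_G}{a_0^2}+o(1)\Bigr)\Bigl(\frac\eta\delta\Bigr)^{1/2}
 \qquad\text{for }\eta\ll\delta\ll\eta^{-1}.
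\]

\item \emph{Fractional Wasserstein rates.}
For $0<\alpha<q_*$, the transport distance with cost $\|x-y\|_X^\alpha$ is
$O(\varepsilon_\alpha(\eta))$, where
\begin{equation}\label{eq:eps}
 \varepsilon_\alpha(\eta)=
 \begin{cases}
  \eta^\alpha,&\alpha<1/2,\\
  \eta^{1/2}\log(e/\eta),&\alpha=1/2,\\
  \eta^{1-\alpha},&\alpha>1/2.
 \end{cases}
\end{equation}
All three orders are exact when $m_G>0$.

\item \emph{Stationary paths and the strong topology.}
Stationary path laws converge at the rate $\eta^{1/2}$. The invariant measures
also converge in the fractional Wasserstein distances of $V$.

\item \emph{Optimality in the models.}
Section~\ref{sec:models} exhibits forcings with $m_G>0$ for each equation
listed in the abstract. For two-dimensional Euler it determines all finite-mode
forcings with this property. A forcing with dense range has $m_G=0$, so that
the error is $o(\eta^{1/2})$. Theorem~\ref{thm:generic} shows that no better
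rate holds for all such forcings.
\end{enumerate}

To our knowledge, \eqref{eq:CG-rate} is the only earlier rate for this limit.
The Wasserstein and path limits in \cite{CG} are qualitative and are taken in
$X$. We take from that paper the well-posedness theory, the law $\nu_*$, the
common-noise comparison, and the device of testing stationarity against
truncated concave functions of an energy. The rule by which an invariant
measure transforms under a time change is classical; see \cite{Tot} and
\cite[Chapter~X]{RY}. The summation in Proposition~\ref{prop:coupling} follows
the principle of Grincevi\v cius and Grey \cite{Gri,Grey} that a contracting
random recursion inherits the tail of a heavy additive term.

Section~\ref{sec:framework} records the hypotheses and the results quoted from
\cite{CG}. Section~\ref{sec:clock} contains the tail bound, the time change,
and the coupling. The asymptotic formulas are proved in
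Section~\ref{sec:limit} and applied in Section~\ref{sec:models}.
Appendix~\ref{sec:dense} concerns forcings with dense range.

\section{Framework}\label{sec:framework}
This section fixes the setting and states the facts on which the later
arguments depend.

\subsection{Phase spaces and assumptions}
The embedding $V\hookrightarrow X$ is injective and compact. Hence the balls
$K_R=\{\|u\|_V\le R\}$ are compact in $X$, the norm of $V$ (set to $+\infty$
off $V$) is lower semicontinuous on $X$, and the two spaces induce the same
Borel sets on $V$. Put
\[
 q_V=\|G\|_{\HS(\fU,V)}^2,\qquad r(u)=(1+\|u\|_V^2)^{1/2}.
\]
Our standing hypotheses are those of \cite[Theorem~4.2]{CG}, that is,
Assumptions~2.2 and~2.3 and conditions (R1)--(R4) of that paper. We use them
only through the following properties and through Theorem~\ref{thm:CG}.

\begin{assumption}[Drift and feedback]\label{ass}\leavevmode
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=*]
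\item The map $\rho:V\to[0,\infty)$ is positively one-homogeneous and Lipschitz
for the norm of $X$. Thus $\rho(u)\le C_\rho\|u\|_V$.
\item The map $F:V\to X$ satisfies $F(\lambda u)=\lambda^2F(u)$ and
$\|F(u)\|_X\le C_F\|u\|_V^2$. On each $K_R$ it is continuous for the topology
of $X$, and $|\langle F(u)-F(v),u-v\rangle_X|\le C_R\|u-v\|_X^2$.
\item The pairing $-2\langle F(u),u\rangle_V$ extends from smooth states to a
continuous function $b_V$ on $V$ with $|b_V(u)|\le C_V\rho(u)\|u\|_V^2$.
\item The function $\psi$ is locally Lipschitz on $[0,\infty)$, with
$a_0=\psi(0)>0$ and $\psi(y)^2\ge b_0+b_1y$, where $b_0>0$ and $b_1>C_V$.
\end{enumerate}
\end{assumption}

There is no loss in taking $C_V>0$. We set
\[
 \theta=C_V/b_1\in(0,1),\qquad q_*=1-\theta .
\]
The exponents $q$ allowed in \cite{CG} are precisely those in $(0,q_*)$.
Constants $c,C$ never depend on $\eta\in(0,1]$ or on $\nu\in\cJ_\eta$.
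Dependence on auxiliary parameters is shown by subscripts.

For a Banach space $E$, we write $d_{\mathrm{BL},E}(\mu,\mu')$ for the supremum
of $|\int f\dd\mu-\int f\dd\mu'|$ over $1$-Lipschitz functions with $|f|\le1$.
For $0<\alpha<1$, we write $\mathsf W_{\alpha,E}(\mu,\mu')$ for the infimum of
$\int\|x-y\|_E^\alpha\dd\pi$ over couplings $\pi$. Both are metrics, and both
are normalized as in \cite{CG}.

\subsection{Well-posedness and the limiting law}
The next statement collects what we need from Theorems~2.4, 2.5, 3.1, and~4.1
of \cite{CG}.

\begin{theorem}[Chen--Gao]\label{thm:CG}
For each $V$-valued $\cF_0$-measurable initial state, \eqref{eq:scaled} has a
unique global solution. It is continuous in $V$ and satisfies the equation in
$X$. It is a time-homogeneous Markov process, whose conditional law given
$\cF_0$ is a Borel function of $v_0$. The energy $Y=\|v\|_V^2$ obeys
\begin{equation}\label{eq:energy}
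 \dd Y=[\eta b_V(v)+a_\eta(v)^2Y+q_V]\dd t+2a_\eta(v)Y\dd W_t
 +2\langle G_V^*v,\dd B_t\rangle_\fU .
\end{equation}
For $0<q<q_*$,
\begin{equation}\label{eq:exit}
 \PP\Bigl(\sup_{t\le T}\|v_t\|_V\ge M\Bigr)\le M^{-q}\bigl(\E r(v_0)^q+C_qT\bigr),
\end{equation}
where $C_q$ depends on $G$ only through an upper bound for $q_V$. The set
$\cJ_\eta$ is nonempty, and $\nu_*$ is invariant for
\begin{equation}\label{eq:linear}
 \dd\bar v=a_0\bar v\dd W_t+G\dd B_t .
\end{equation}
\end{theorem}

Throughout the paper,
\[
 \cE_t=e^{W_t-t/2},\qquad \cE_{s,t}=\cE_t/\cE_s,\qquad A_t=\int_0^t\cE_s\dd s .
\]
Then $\E\cE_t^\beta=e^{-\beta(1-\beta)t/2}$. Dufresne's identity \cite{Duf}
states that, for $\mu>0$, the integral $\int_0^\infty e^{2(W_s-\mu s)}\dd s$ is
distributed as $1/(2\Gamma_\mu)$, where $\Gamma_\mu$ is a standard gamma
variable of shape $\mu$. By Brownian scaling, $A_\infty$ is distributed as
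$2/\Gamma_1$. In particular,
\begin{equation}\label{eq:duf}
 \E A_\infty^{1/2}=\sqrt{2\pi}.
\end{equation}

\section{Invariant measures and the intrinsic clock}\label{sec:clock}
Fix $\eta\in(0,1]$ and $\nu\in\cJ_\eta$. We estimate the tail of $\nu$, pass to
the clock in which the radial noise is linear, and couple the resulting
stationary law with $\nu_*$.

\subsection{Stationary tails}
The first estimate shows that a Cauchy-type tail bound persists up to the
amplitude $1/\eta$, even when $q_*$ is small.

\begin{proposition}[Weighted tail bound]\label{prop:tail}
For every $s>0$,
\begin{equation}\label{eq:wtail}
 \int_{\{r>s\}}a_\eta^2\dd\nu\le Cs^{-1}(1+\eta s)^\theta .
\end{equation}
The constant depends on $G$ only through an upper bound for $q_V$.
\end{proposition}

\begin{proof}
\emph{Step 1: the equation for $r$.}
Write $a=a_\eta(v)$ and $r=r(v)$. By \eqref{eq:energy} and It\^o's formula, the
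process $r(v_t)$ has drift $D$ and quadratic-variation rate $S$ given by
\[
 2D=\frac{\eta b_V+q_V}{r}+\frac{a^2Y-\|G_V^*v\|_\fU^2}{r^3},\qquad
 S=\frac{a^2Y^2+\|G_V^*v\|_\fU^2}{r^2}.
\]
By (H4), $C_V\eta\rho\le a^2\min(\theta,C_1\eta r)$ with $C_1=C_VC_\rho/b_0$.
Setting $C_2=1+q_V/b_0$, we obtain
\begin{equation}\label{eq:DS}
 2D\le a^2g(r),\qquad S\ge a^2(r^2-2),\qquad
 g(r):=r\min(\theta,C_1\eta r)+\frac{C_2}r .
\end{equation}

\emph{Step 2: a weight that cancels the drift.}
Define the decreasing $C^1$ function
\[
 k(r)=\exp\Bigl(-\int_1^r\frac{g(s)}{\max(s^2-2,2)}\dd s\Bigr)\le1 .
\]
For $s\ge1$ we have $s/\max(s^2-2,2)\le s^{-1}+4s^{-3}$. Splitting the integral
at $1/\eta$ gives
$\int_1^r\min(\theta/s,C_1\eta)\dd s\le C_1+\theta\log(1+\eta r)$. Therefore
\begin{equation}\label{eq:k}
 k(r)\ge c(1+\eta r)^{-\theta}.
\end{equation}
By \eqref{eq:DS}, $2kD+k'S\le0$ on $\{r\ge2\}$. On $\{r\le2\}$ the coefficient
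$a$ is bounded uniformly in $\eta$, so $2kD+k'S\le a^2g(r)\le C$ there.

\emph{Step 3: stationarity.}
Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$, $\chi=0$ on
$[5,\infty)$, and $\chi'\le-c$ on $[2,4]$. For $R\ge1$ let
$h(r)=\int_1^rk(s)\chi(s/R)\dd s$. This is a bounded $C^2$ function, constant
for $r\ge5R$. The drift and martingale coefficients of $h(r(v_t))$ are
therefore bounded, and stationarity gives $\int(2h'D+h''S)\dd\nu=0$. That is,
\[
 \frac1R\int k(r)|\chi'(r/R)|S\dd\nu=\int\chi(r/R)(2kD+k'S)\dd\nu\le C .
\]
On $\{2R\le r\le4R\}$ we have $S\ge2a^2R^2$. With \eqref{eq:k}, this yields
\[
 \int_{\{2R\le r\le4R\}}a^2\dd\nu\le CR^{-1}(1+\eta R)^\theta .
\]
Since $\theta<1$, summation over $R=2^{j-1}s$, $j\ge0$, proves \eqref{eq:wtail}
for $s\ge2$. The bound on $a$ over $\{r\le2\}$ covers the remaining values
of $s$.
\end{proof}

In particular $b_0\le\int a_\eta^2\dd\nu\le C$, and we may define
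\[
 \tnu=\frac{a_\eta^2\,\nu}{\int a_\eta^2\dd\nu},\qquad
 \gamma=\frac1{a_\eta},\qquad \gamma_0=\frac1{a_0},\qquad
 \ell_\eta=\eta\log(e/\eta).
\]
The function $\psi$ is continuous and does not vanish, so
$0<\gamma\le b_0^{-1/2}$. It is Lipschitz on $[0,C_\rho]$, and hence
\begin{equation}\label{eq:gamma}
 |\gamma-\gamma_0|+|\gamma^2-\gamma_0^2|\le C(1\wedge\eta r).
\end{equation}
Since $\zeta$ has a bounded density, \eqref{eq:nustar} gives
$\nu_*(r>s)\le C/s$. Together with \eqref{eq:wtail}, this shows that
\begin{equation}\label{eq:tails}
 (\nu+\tnu+\nu_*)(r>s)\le Cs^{-1}(1+\eta s)^\theta\le C(s^{-1}+\eta).
\end{equation}
Thus moments of $r$ of any fixed order below $q_*$ are uniformly bounded.
Moreover, any nonnegative random variable $\bar r$ with
$\PP(\bar r>s)\le C(s^{-1}+\eta)$ satisfies, for $\sigma,R>0$,
\begin{equation}\label{eq:trunc}
 \E\Bigl[\sigma\wedge\frac{\bar r^2}{R^2}\Bigr]
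 =\int_0^\sigma\PP(\bar r>R\sqrt s)\dd s
 \le C\Bigl(\frac{\sqrt\sigma}R+\eta\sigma\Bigr).
\end{equation}

The next lemma measures the cost of replacing $\nu$ by $\tnu$.

\begin{lemma}[Reweighting]\label{lem:weight}
One has $|\dd\nu/\dd\tnu-1|\le C(\ell_\eta+1\wedge\eta r)$. Consequently
$\nu\le C\tnu$, and for $0<\alpha<q_*$,
\[
 \int\dd|\nu-\tnu|\le C\ell_\eta,\qquad
 \mathsf W_{\alpha,X}(\nu,\tnu)\le C_\alpha\eta^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
The density equals $\gamma^2/\int\gamma^2\dd\tnu$, and its denominator is
$(\int a_\eta^2\dd\nu)^{-1}\ge c$. By \eqref{eq:tails},
\[
 \int(1\wedge\eta r)\dd\tnu=\eta\int_0^{1/\eta}\tnu(r>s)\dd s\le C\ell_\eta .
\]
Now \eqref{eq:gamma} gives the density bound and the total variation bound.
A coupling that leaves the common mass in place costs at most
$\int\|v\|_X^\alpha\dd|\nu-\tnu|$. By the density bound and \eqref{eq:tails},
this is at most
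\[
 C_\alpha\Bigl(\ell_\eta+\eta\int_0^{1/\eta}s^{\alpha-1}\dd s
 +\eta^\theta\int_{1/\eta}^\infty s^{\alpha+\theta-2}\dd s\Bigr)
 \le C_\alpha\eta^{1-\alpha}.\qedhere
\]
\end{proof}

\subsection{The time change}
The measure $\tnu$ is stationary for an equation with linear radial noise.

\begin{lemma}[Intrinsic clock]\label{lem:clock}
Let $\pi$ be a coupling of $\tnu$ and $\nu_*$. There are a filtration
$(\cG_t)$, independent $(\cG_t)$-Brownian motions, again denoted by $W$ and
$B$, and adapted $V$-continuous processes $y,x$ with $\Law(y_0,x_0)=\pi$ such
that
\begin{align}
 \dd y&=-\eta\gamma(y)^2F(y)\dd t+y\dd W_t+\gamma(y)G\dd B_t,\label{eq:y}\\
 \dd x&=x\dd W_t+\gamma_0G\dd B_t .\label{eq:x}
\end{align}
For every $t$, $\Law(y_t)=\tnu$ and $\Law(x_t)=\nu_*$. With $\gamma=\gamma(y)$,
\begin{equation}\label{eq:y-energy}
 \dd\|y\|_V^2=[\eta\gamma^2b_V(y)+\|y\|_V^2+\gamma^2q_V]\dd t
 +2\|y\|_V^2\dd W_t+2\gamma\langle G_V^*y,\dd B_t\rangle_\fU ,
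\end{equation}
and, for $k\ge1$ and $s\le t\le s+T$,
\begin{equation}\label{eq:y-mom}
 \E[r(y_t)^k\mid\cG_s]\le C_{k,T}\,r(y_s)^k .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the equations.}
Take an $\cF_0$-measurable pair $(v_0,x_0)$ with law $\pi$, and solve
\eqref{eq:scaled} from $v_0$. The clock
$\mathsf c_t=\int_0^ta_\eta(v_s)^2\dd s$ is finite, continuous, and grows at
rate at least $b_0$. Let $\tau$ be its inverse, and set $y_s=v_{\tau_s}$ and
$\cG_s=\cF_{\tau_s}$. By L\'evy's characterization, applied to coordinates,
\[
 \int_0^{\tau_s}a_\eta(v)\dd W\qquad\text{and}\qquad
 \int_0^{\tau_s}a_\eta(v)\dd B
\]
are independent $(\cG_s)$-Brownian motions. These are the new $W$ and $B$. The
time-change formula for stochastic integrals \cite[Chapter~V]{RY} transforms
\eqref{eq:scaled} and \eqref{eq:energy} into \eqref{eq:y} and
\eqref{eq:y-energy}. Let $x$ solve \eqref{eq:x} from $x_0$. This equation is a
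deterministic time change of \eqref{eq:linear}, so it preserves $\nu_*$.

By (H3) and (H4), $\eta\gamma^2|b_V(y)|\le\theta\|y\|_V^2$. The drift of
$r(y)^2$ is thus bounded by $Cr(y)^2$, and its quadratic-variation rate by
$Cr(y)^4$. It\^o's formula, localization, and Gronwall's lemma give
\eqref{eq:y-mom}.

\emph{Step 2: invariance.}
Fix $h>0$ and a bounded Borel function $f$. The variable $y_h$ is a measurable
function of the path $v$. The same function, evaluated on the shifted path
$v_{t+\cdot}$, gives $y_{\mathsf c_t+h}$. Let $\E_\nu$ refer to the stationary
solution with initial law $\nu$. Then
\begin{align*}
 T\,\E_\nu\bigl[a_\eta(v_0)^2(f(y_h)-f(y_0))\bigr]
 &=\E_\nu\int_0^Ta_\eta(v_t)^2
   \bigl(f(y_{\mathsf c_t+h})-f(y_{\mathsf c_t})\bigr)\dd t\\
 &=\E_\nu\int_0^{\mathsf c_T}\bigl(f(y_{s+h})-f(y_s)\bigr)\dd s .
\end{align*}
The last integral has modulus at most $2h\|f\|_\infty$. Letting $T\to\infty$
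shows that the expectation on the left is zero. Weighting the initial law by
$a_\eta^2$ and normalizing amounts to starting from $\tnu$. Hence
$\Law(y_h)=\tnu$ when $\Law(v_0)=\tnu$.
\end{proof}

It\^o's product rule for $\cE^{-1}y$ and $\cE^{-1}x$ gives, for $s\le t$,
\begin{equation}\label{eq:voc}
 x_t=\cE_{s,t}x_s+\xi_{s,t},\qquad y_t=\cE_{s,t}y_s+\xi_{s,t}+e_{s,t},
\end{equation}
where $\xi_{s,t}=\gamma_0\cE_{s,t}\int_s^t\cE_{s,u}^{-1}G\dd B_u$ and
\begin{equation}\label{eq:e}
 e_{s,t}=\cE_{s,t}\Bigl(-\eta\int_s^t\cE_{s,u}^{-1}\gamma(y_u)^2F(y_u)\dd u
 +\int_s^t\cE_{s,u}^{-1}(\gamma(y_u)-\gamma_0)G\dd B_u\Bigr).
\end{equation}
Write $\|w\|_{k,s}=\E[\|w\|_X^k\mid\cG_s]^{1/k}$. For $t-s\le T$ we have
\begin{equation}\label{eq:e-bound}
 \|\xi_{s,t}\|_{k,s}\le C_{k,T},\qquad
 \|e_{s,t}\|_{k,s}\le C_{k,T}\min\bigl(\eta r(y_s)^2,r(y_s)\bigr).
\end{equation}
Indeed, the factors $\cE_{s,u}^{\pm1}$ have bounded conditional moments of all
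orders. The H\"older and Burkholder--Davis--Gundy (BDG) inequalities give the
bound on $\xi_{s,t}$. Combined with (H2), \eqref{eq:gamma}, and
\eqref{eq:y-mom}, they bound the two terms of \eqref{eq:e} by
$C_{k,T}\eta r(y_s)^2$ and $C_{k,T}\eta r(y_s)$. The alternative bound
$C_{k,T}r(y_s)$ follows from $e_{s,t}=y_t-\cE_{s,t}y_s-\xi_{s,t}$.

\subsection{A stationary coupling}
Summing the errors $e_{n-1,n}$ over a long time produces a coupling with an
explicit tail. Define
\[
 \Psi_\eta(t)=
 \begin{cases}(\eta/t)^{1/2},&0<t\le1/\eta,\\
 \eta(\eta t)^{-q_*},&t\ge1/\eta.\end{cases}
\]
This function is continuous and its logarithmic slope is $-1/2$ or $-q_*$.
Hence, for $t,\lambda>0$,
\begin{equation}\label{eq:Psi}
 \Psi_\eta(t/\lambda)\le(\lambda^{1/2}+\lambda^{q_*})\Psi_\eta(t),\qquad
 \Psi_\eta(t)\le(\eta/t)^{1/2}+\eta .
\end{equation}

\begin{proposition}[Coupling with the Cauchy law]\label{prop:coupling}
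There is a coupling $\pi$ of $\tnu$ and $\nu_*$ such that
$\pi(\|y-x\|_X>t)\le C\Psi_\eta(t)$ for all $t>0$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:clock} to the product coupling, and let
$\varrho=\min(\eta r^2,r)$. The inequality $\varrho>t$ means that
$r>\max(\sqrt{t/\eta},t)$, so \eqref{eq:tails} gives
$\tnu(\varrho>t)\le C\Psi_\eta(t)$. By \eqref{eq:e-bound}, the conditional
Chebyshev inequality, and \eqref{eq:Psi},
\[
 \PP(\|e_{n-1,n}\|_X>t)\le C\int\Bigl(1\wedge\frac{\varrho^2}{t^2}\Bigr)\dd\tnu
 \le C\int_0^1s\,\Psi_\eta(st)\dd s\le C\Psi_\eta(t).
\]
Iteration of \eqref{eq:voc} yields
\[
 y_N-x_N=\cE_N(y_0-x_0)+\Sigma_N,\qquad
 \Sigma_N=\sum_{j=0}^{N-1}\cE_{N-j,N}\,e_{N-j-1,N-j}.
\]
In the $j$th summand the two factors are independent, and the first is
distributed as $\cE_j$. The numbers $\lambda_j=1/((j+1)(j+2))$ sum to one. A
union bound with thresholds $\lambda_jt$, followed by \eqref{eq:Psi}, gives
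\[
 \PP(\|\Sigma_N\|_X>t)\le C\sum_{j\ge0}\E\Psi_\eta(\lambda_jt/\cE_j)
 \le C\Psi_\eta(t)\sum_{j\ge0}\frac{e^{-j/8}+e^{-q_*\theta j/2}}{\lambda_j}
 \le C\Psi_\eta(t).
\]
Also $\cE_N\to0$ almost surely. The laws of $(y_N,x_N)$ have fixed marginals,
so a subsequence converges weakly on $X\times X$ to a coupling $\pi$. The
Portmanteau theorem gives
$\pi(\|y-x\|_X>t)\le C\Psi_\eta(t/2)\le C\Psi_\eta(t)$.
\end{proof}

\section{Sharp Cauchy-law limit}\label{sec:limit}
We now expand the difference $y-x$ at large amplitude and treat its normal and
tangential components separately. Call a sequence $(\eta_n,\nu_n,R_n)$
\emph{admissible} if
\[
 \nu_n\in\cJ_{\eta_n},\qquad R_n\to\infty,\qquad \eta_nR_n\to0,
\]
and put $\delta_n=\eta_nR_n^2$. The index $n$ is usually omitted. The processes
$y,x$ are those of Lemma~\ref{lem:clock}, started from the coupling of
Proposition~\ref{prop:coupling}. Note that $x_t\in\cH$ almost surely, and that
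$(y_0,x_0)$ is independent of $(W,B)$.

\subsection{The first-order expansion}
At the scale $\delta$, the difference is an explicit function of $x_0$ and $W$.

\begin{proposition}[Expansion at large amplitude]\label{prop:expansion}
For $T>0$ define $\mathcal R_T$ by
\begin{equation}\label{eq:expansion}
 y_T=x_T-\eta\gamma_0^2\cE_TA_TF(x_0)+\mathcal R_T .
\end{equation}
Along every admissible sequence,
\[
 \limsup_{n\to\infty}R\,\E\bigl[1\wedge\delta^{-1}\|\mathcal R_T\|_X\bigr]
 \le Ce^{-T/8},
\]
with $C$ independent of $T$.
\end{proposition}

\begin{proof}
Set $w_0=y_0-x_0$ and $\bar r=r(y_0)+r(x_0)$. By \eqref{eq:voc},
\[
 \mathcal R_T=\cE_Tw_0+\Delta,\qquad
 \Delta=e_{0,T}+\eta\gamma_0^2\cE_TA_TF(x_0).
\]

\emph{Step 1: the initial difference.}
Independence, Proposition~\ref{prop:coupling}, and \eqref{eq:Psi} give
\[
 R\,\E\bigl[1\wedge\delta^{-1}\cE_T\|w_0\|_X\bigr]
 \le CR\int_0^1\E\Psi_\eta(s\delta/\cE_T)\dd s
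 \le C\bigl(\E\cE_T^{1/2}+\eta R\bigr).
\]
The right side tends to $Ce^{-T/8}$. It remains to show that
$R\,\E[1\wedge\delta^{-1}\|\Delta\|_X]\to0$ for fixed $T$.

\emph{Step 2: a conditional estimate.}
On the compact set $K_1$, the map $F$ is bounded and uniformly continuous for
the norm of $X$. Given $\epsilon>0$, we therefore have
$\|F(u)-F(u')\|_X\le\epsilon+C_\epsilon\|u-u'\|_X$ on $K_1$. By homogeneity,
for all $u,u'\in V$,
\begin{equation}\label{eq:modulus}
 \|F(u)-F(u')\|_X\le\epsilon L^2+C_\epsilon L\|u-u'\|_X,\qquad
 L=\|u\|_V+\|u'\|_V .
\end{equation}
Homogeneity also gives $A_TF(x_0)=\int_0^T\cE_u^{-1}F(\cE_ux_0)\dd u$. Thus
\begin{align*}
 \Delta={}&-\eta\cE_T\int_0^T\cE_u^{-1}(\gamma(y_u)^2-\gamma_0^2)F(y_u)\dd u
 +\cE_T\int_0^T\cE_u^{-1}(\gamma(y_u)-\gamma_0)G\dd B_u\\
 &-\eta\gamma_0^2\cE_T\int_0^T\cE_u^{-1}\bigl(F(y_u)-F(\cE_ux_0)\bigr)\dd u .
\end{align*}
By \eqref{eq:gamma}, \eqref{eq:y-mom}, and the H\"older and BDG inequalities,
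the first two terms have $\|\cdot\|_{1,0}$-norms at most $C_T\eta^2\bar r^3$
and $C_T\eta\bar r$. For the third, we apply \eqref{eq:modulus}. By
\eqref{eq:e-bound}, the difference
$y_u-\cE_ux_0=\cE_uw_0+\xi_{0,u}+e_{0,u}$ has $\|\cdot\|_{k,0}$-norm at most
$C_{k,T}(\|w_0\|_X+1+\eta\bar r^2)$. Altogether,
\begin{equation}\label{eq:Delta}
 \|\Delta\|_{1,0}\le C_T\epsilon\eta\bar r^2
 +C_{T,\epsilon}\,\eta\bar r\bigl(1+\|w_0\|_X+\eta\bar r^2\bigr).
\end{equation}
The definition of $\Delta$ and \eqref{eq:e-bound} also give
$\|\Delta\|_{1,0}\le C_T\eta\bar r^2$.

\emph{Step 3: integration over the initial pair.}
For $M\ge1$ let $\Omega_M=\{\bar r\le MR,\ \|w_0\|_X\le M^2\delta\}\in\cG_0$.
By \eqref{eq:tails} and Proposition~\ref{prop:coupling},
$\PP(\Omega_M^c)\le C((MR)^{-1}+\eta)$. On $\Omega_M$, the two bounds of Step~2
imply
\[
 \delta^{-1}\|\Delta\|_{1,0}\le C_T\Bigl(\sigma\wedge\frac{\bar r^2}{R^2}\Bigr),
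 \qquad \sigma=\epsilon M^2+C_{T,\epsilon}\Bigl(\frac MR+M^3\eta R\Bigr).
\]
Here $\sigma\to\epsilon M^2$. It follows from \eqref{eq:trunc} that
\[
 \limsup_{n\to\infty}R\,\E\bigl[1\wedge\delta^{-1}\|\Delta\|_X\bigr]
 \le\frac CM+C_TM\sqrt\epsilon .
\]
Let $\epsilon\downarrow0$ and then $M\to\infty$.
\end{proof}

\subsection{Normal and tangential components}
The normal part of \eqref{eq:expansion} determines how much stationary mass
lies at each intermediate distance from $\cH$.

\begin{theorem}[Mass away from the forced subspace]\label{thm:normal}
One has $\nu(\|\Pi^\perp v\|_X>\delta)\le C\Psi_\eta(\delta)$ for all
$\delta>0$. Moreover,
\[
 \lim_{L\to\infty}\ \sup_{\substack{0<\eta\le1,\ \nu\in\cJ_\eta\\
 L\eta\le\delta\le1/(L\eta)}}
 \Bigl|\Bigl(\frac\delta\eta\Bigr)^{1/2}\nu\bigl(\|\Pi^\perp v\|_X>\delta\bigr)
 -\frac{2m_G}{a_0^2}\Bigr|=0 .
\]
\end{theorem}

\begin{proof}
The first claim follows from $\nu\le C\tnu$, Proposition~\ref{prop:coupling},
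and $\nu_*(\cH)=1$. For the second, put $R=(\delta/\eta)^{1/2}$ and
$\mathcal O=\{\|\Pi^\perp v\|_X>\delta\}$. The constraint on $\delta$ says that
$R\ge L^{1/2}$ and $\eta R\le L^{-1/2}$. It therefore suffices to prove that
$R\,\nu(\mathcal O)\to2\gamma_0^2m_G$ along every admissible sequence.

\emph{Step 1: the leading term.}
Let $N_T=\eta\gamma_0^2\cE_TA_T\|\Pi^\perp F(x_0)\|_X$. Represent $x_0$ as
$\gamma_0Z/|\zeta|$, with $Z,\zeta,W$ independent. For $s>0$,
\[
 \PP(N_T>s\delta)=\PP\Bigl(|\zeta|<\frac{\gamma_0^2}{R\sqrt s}
 \bigl(\cE_TA_T\|\Pi^\perp F(Z)\|_X\bigr)^{1/2}\Bigr).
\]
The ratio $\PP(|\zeta|<z)/z$ is at most $\sqrt{2/\pi}$ and tends to this value
as $z\downarrow0$. Dominated convergence gives
\begin{equation}\label{eq:cT}
 R\,\PP(N_T>s\delta)\longrightarrow\frac{c_T}{\sqrt s},\qquad
 c_T=\sqrt{2/\pi}\,\gamma_0^2m_G\,\E(\cE_TA_T)^{1/2}.
\end{equation}
Under the probability $\cE_T\cdot\PP$, the process $W'_t=W_t-t$ is a Brownian
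motion on $[0,T]$, and
\[
 A_T/\cE_T=\int_0^Te^{(W'_{T-u}-W'_T)-u/2}\dd u .
\]
By time reversal, the law of this ratio under $\cE_T\cdot\PP$ is the law of
$A_T$ under $\PP$. Hence
\[
 \E(\cE_TA_T)^{1/2}=\E\bigl[\cE_T(A_T/\cE_T)^{1/2}\bigr]=\E A_T^{1/2}.
\]
By \eqref{eq:duf}, $c_T\to2\gamma_0^2m_G$ as $T\to\infty$.

\emph{Step 2: the remainder.}
Since $\Pi^\perp x_T=0$, formula \eqref{eq:expansion} gives
$|\|\Pi^\perp y_T\|_X-N_T|\le\|\mathcal R_T\|_X$. For $0<\epsilon<1$,
Proposition~\ref{prop:expansion} and Markov's inequality show that
$\limsup R\,\PP(\|\mathcal R_T\|_X>\epsilon\delta)\le C\epsilon^{-1}e^{-T/8}$.
As $\Law(y_T)=\tnu$, every limit point of $R\,\tnu(\mathcal O)$ lies between
\[
 \frac{c_T}{\sqrt{1+\epsilon}}-\frac C\epsilon e^{-T/8}
 \qquad\text{and}\qquad
 \frac{c_T}{\sqrt{1-\epsilon}}+\frac C\epsilon e^{-T/8}.
\]
Letting $T\to\infty$ and then $\epsilon\downarrow0$, we find
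$R\,\tnu(\mathcal O)\to2\gamma_0^2m_G$.

\emph{Step 3: removal of the weight.}
By Lemma~\ref{lem:weight}, for $M\ge1$,
\[
 R|\nu(\mathcal O)-\tnu(\mathcal O)|
 \le C(\ell_\eta+M\eta R)\,R\,\tnu(\mathcal O)+CR\,\tnu(r>MR).
\]
By \eqref{eq:tails}, the upper limit of the right side is at most $C/M$. Since
$M$ is arbitrary, the proof is complete.
\end{proof}

For the tangential part we use a soft form of Cameron--Martin quasi-invariance.
The shift may depend on the Gaussian variable and need not lie in the
Cameron--Martin space.

\begin{lemma}[Absorption of tangential shifts]\label{lem:gauss}
Let $\Phi:V\to\cH$ be Borel, with $\E\|\Phi(Z)\|_X^2<\infty$. Then
\[
 \dBL\bigl(\Law(LZ+\Phi(Z)),\Law(LZ)\bigr)\longrightarrow0
 \qquad\text{as }L\to\infty .
\]
\end{lemma}

\begin{proof}
Choose an orthonormal basis $(h_j)$ of $\cH$ consisting of eigenvectors of the
covariance of $Z$ in $X$. The coordinates $z_j=\langle Z,h_j\rangle_X$ are
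independent nondegenerate Gaussians, and they generate $\sigma(Z)$. Fix
$\epsilon>0$. By martingale convergence and the density of test functions in
$L^2$, there are $N$ and $\varphi\in C_c^\infty(\R^N;\R^N)$ such that
\[
 \Phi_0(Z)=\sum_{j\le N}\varphi_j(z_1,\dots,z_N)h_j
 \qquad\text{satisfies}\qquad\E\|\Phi(Z)-\Phi_0(Z)\|_X\le\epsilon .
\]
For large $L$, the map $\mathrm{id}+\varphi/L$ is a diffeomorphism of $\R^N$,
and it tends to the identity in $C^1$. The density of the image of
$(z_1,\dots,z_N)$ therefore converges pointwise to the original density. By
Scheff\'e's lemma it converges in $L^1$. The other coordinates are independent
of these and are unchanged. Hence $\Law(Z+\Phi_0(Z)/L)\to\Law(Z)$ in total
variation. Total variation is invariant under multiplication by $L$ and
dominates $\dBL$. The upper limit in the statement is thus at most $\epsilon$.
\end{proof}

It follows that the projection of $\nu$ onto $\cH$ carries no error of order
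$\eta^{1/2}$.

\begin{proposition}[The tangential marginal]\label{prop:tangent}
As $\eta\downarrow0$,
\[
 \sup_{\nu\in\cJ_\eta}\dBL(\Pi_\#\nu,\nu_*)=o(\eta^{1/2}).
\]
\end{proposition}

\begin{proof}
Take any $\eta_n\to0$ and $\nu_n\in\cJ_{\eta_n}$, and let $R=\eta^{-1/2}$. This
sequence is admissible, with $\delta=1$. For $\lambda\ge0$ put
\[
 \mathsf D_\eta(\lambda)=\dBL\bigl(\Law(x_0-\eta\lambda\Pi F(x_0)),\nu_*\bigr).
\]
In law, $x_0=R\sigma Z$, where $\sigma=\gamma_0/(R|\zeta|)$ is independent of
$Z$ and has density at most $\gamma_0R^{-1}\sigma^{-2}$. Conditioning on
$\sigma$ gives
\[
 R\,\mathsf D_\eta(\lambda)\le\gamma_0\int_0^\infty
 \dBL\bigl(\Law(R\sigma Z-\lambda\sigma^2\Pi F(Z)),\Law(R\sigma Z)\bigr)
 \frac{\dd\sigma}{\sigma^2}.
\]
The distance under the integral is at most $2\wedge C\lambda\sigma^2$, and it
tends to zero for each $\sigma$ by Lemma~\ref{lem:gauss}. Consequently,
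\begin{equation}\label{eq:Dlambda}
 R\,\mathsf D_\eta(\lambda)\le C\lambda^{1/2},\qquad
 R\,\mathsf D_\eta(\lambda)\longrightarrow0\quad\text{for each }\lambda .
\end{equation}

By \eqref{eq:voc} and \eqref{eq:expansion},
\[
 \Pi y_T=\cE_T\bigl(x_0-\eta\gamma_0^2A_T\Pi F(x_0)\bigr)+\xi_{0,T}
 +\Pi\mathcal R_T,\qquad x_T=\cE_Tx_0+\xi_{0,T}.
\]
The triple $(\cE_T,A_T,\xi_{0,T})$ is independent of $x_0$, and its law does
not depend on $n$. If $f$ is $1$-Lipschitz and $|f|\le1$, then
$z\mapsto f(\cE_Tz+\xi_{0,T})$ is $\cE_T$-Lipschitz and bounded by one.
Conditioning on the triple, we obtain
\[
 \dBL(\Pi_\#\tnu,\nu_*)\le
 \E\bigl[(1+\cE_T)\mathsf D_\eta(\gamma_0^2A_T)\bigr]
 +2\,\E\bigl[1\wedge\|\mathcal R_T\|_X\bigr].
\]
Multiply by $R$. The first term tends to zero by \eqref{eq:Dlambda} and
dominated convergence. The second has upper limit at most $Ce^{-T/8}$, and $T$
is arbitrary. Finally, Lemma~\ref{lem:weight} gives
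$\dBL(\Pi_\#\nu,\Pi_\#\tnu)\le C\ell_\eta=o(\eta^{1/2})$.
\end{proof}

\subsection{Convergence of invariant measures}
We can now prove the main result. Let $\mathbf P_\nu^T$ and $\mathbf P_*^T$ be
the laws on $C([0,T];X)$ of the stationary solutions of \eqref{eq:scaled} and
\eqref{eq:linear} with marginals $\nu$ and $\nu_*$.

\begin{theorem}[Sharp small-forcing asymptotics]\label{thm:main}
Under the standing hypotheses, with $m_G$ and $\varepsilon_\alpha$ as in
\eqref{eq:mG} and \eqref{eq:eps}, the following hold. The upper bounds are
valid for all $0<\eta\le1$ and all $\nu\in\cJ_\eta$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item One has $\dBL(\nu,\nu_*)\le C\eta^{1/2}$, and
\[
 \lim_{\eta\downarrow0}\ \sup_{\nu\in\cJ_\eta}
 \Bigl|\eta^{-1/2}\dBL(\nu,\nu_*)-\frac{4\sqrt2}{a_0^2}\,m_G\Bigr|=0 .
\]
\item For $0<\alpha<q_*$, one has
$\mathsf W_{\alpha,X}(\nu,\nu_*)\le C_\alpha\varepsilon_\alpha(\eta)$. If
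$m_G>0$, then also
$\inf_{\nu\in\cJ_\eta}\mathsf W_{\alpha,X}(\nu,\nu_*)\ge
c_\alpha\varepsilon_\alpha(\eta)$ for all small $\eta$.
\item For every $T>0$,
\[
 \dBL(\nu,\nu_*)\le
 d_{\mathrm{BL},C([0,T];X)}(\mathbf P_\nu^T,\mathbf P_*^T)\le C_T\eta^{1/2}.
\]
\item For $0<\alpha<q_*$, one has
$\sup_{\nu\in\cJ_\eta}\mathsf W_{\alpha,V}(\nu,\nu_*)\to0$ as
$\eta\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the bounded--Lipschitz distance.}
Lemma~\ref{lem:weight} and Proposition~\ref{prop:coupling} give
\[
 \dBL(\nu,\nu_*)\le C\ell_\eta+C\int_0^2\Psi_\eta(t)\dd t\le C\eta^{1/2}.
\]
Let $I(\nu)=\int(2\wedge\|\Pi^\perp v\|_X)\dd\nu$. The function
$f(v)=(2\wedge\|\Pi^\perp v\|_X)-1$ is $1$-Lipschitz, satisfies $|f|\le1$, and
equals $-1$ on $\cH$. Testing against $f$ gives the first inequality in
\[
 I(\nu)\le\dBL(\nu,\nu_*)\le I(\nu)+\dBL(\Pi_\#\nu,\nu_*).
\]
The second follows by coupling $v$ with $\Pi v$. The last term is
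$o(\eta^{1/2})$ by Proposition~\ref{prop:tangent}. Along any sequence
$\eta_n\to0$, $\nu_n\in\cJ_{\eta_n}$, Theorem~\ref{thm:normal} and dominated
convergence, with majorant $Ct^{-1/2}$, yield
\[
 \eta^{-1/2}I(\nu)=\int_0^2\eta^{-1/2}\nu(\|\Pi^\perp v\|_X>t)\dd t
 \longrightarrow\frac{2m_G}{a_0^2}\int_0^2\frac{\dd t}{\sqrt t}
 =\frac{4\sqrt2}{a_0^2}\,m_G .
\]
This proves (a).

\emph{Step 2: Wasserstein distances.}
By Proposition~\ref{prop:coupling},
\[
 \mathsf W_{\alpha,X}(\tnu,\nu_*)\le\eta^\alpha
 +C\eta^{1/2}\int_\eta^{1/\eta}t^{\alpha-3/2}\dd t
 +C\eta^{1-q_*}\int_{1/\eta}^\infty t^{\alpha-1-q_*}\dd t
 \le C_\alpha\varepsilon_\alpha(\eta).
\]
Lemma~\ref{lem:weight} adds at most
$C_\alpha\eta^{1-\alpha}\le C_\alpha\varepsilon_\alpha(\eta)$. Conversely,
$\|v-x\|_X\ge\|\Pi^\perp v\|_X$ whenever $x\in\cH$. If $m_G>0$,
Theorem~\ref{thm:normal} provides a fixed $L$ such that, for $\eta<1/L$,
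\[
 \mathsf W_{\alpha,X}(\nu,\nu_*)\ge\int\|\Pi^\perp v\|_X^\alpha\dd\nu
 \ge\frac{\alpha m_G}{a_0^2}\,\eta^{1/2}
 \int_{L\eta}^{1/(L\eta)}t^{\alpha-3/2}\dd t .
\]
For small $\eta$ the right side is at least
$c_\alpha\varepsilon_\alpha(\eta)$. This proves (b).

\emph{Step 3: stationary paths.}
The lower bound in (c) holds because evaluation at time zero is $1$-Lipschitz.
For the upper bound we return to the original clock. Solve \eqref{eq:scaled}
and \eqref{eq:linear} with the same noises and the same initial state
$v_0\sim\nu$. Let $\tau=\inf\{t\ge0:\|v_t\|_V\ge1/\eta\}$. Before $\tau$, the
quantities $a_\eta(v)$ and $\eta\rho(v)$ are uniformly bounded. Hence
\eqref{eq:energy} gives
\[
 \E[r(v_{t\wedge\tau})^4\mid\cF_0]\le C_Tr(v_0)^4\quad(t\le T),\qquad
 \PP(\tau\le T\mid\cF_0)\le C_T\eta^2r(v_0)^2 .
\]
The difference $w=v-\bar v$ starts at zero and satisfies
\[
 \dd w=-\eta F(v)\dd t+[a_0w+(a_\eta(v)-a_0)v]\dd W_t .
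\]
Before $\tau$, both $\eta F(v)$ and $(a_\eta(v)-a_0)v$ have $X$-norm at most
$C\eta r(v)^2$. The BDG and Gronwall inequalities yield
$\E[\sup_{t\le T\wedge\tau}\|w_t\|_X^2\mid\cF_0]\le C_T\eta^2r(v_0)^4$.
Combining these bounds and using \eqref{eq:trunc}, we get
\[
 \E\Bigl[2\wedge\sup_{t\le T}\|w_t\|_X\Bigr]
 \le C_T\int(1\wedge\eta r^2)\dd\nu\le C_T\eta^{1/2}.
\]
Two solutions of \eqref{eq:linear} with the same noises differ by
$e^{a_0W_t-a_0^2t/2}$ times their initial difference. The expectation of a
$1$-Lipschitz path functional is therefore a $C_T$-Lipschitz function of the
initial state in $X$. It follows that $\Law(\bar v)$ is within
$C_T\dBL(\nu,\nu_*)$ of $\mathbf P_*^T$. Now (a) gives (c).

\emph{Step 4: convergence of the strong energy.}
Fix $\eta_n\to0$ and $\nu_n\in\cJ_{\eta_n}$, and let
$\phi(u)=\arctan\|u\|_V^2$. We claim that
\begin{equation}\label{eq:phi}
 \int\phi\dd\nu_n\longrightarrow\int\phi\dd\nu_* .
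\end{equation}
In the intrinsic clock, $x'_t=y_t-e_{0,t}$ is the solution of \eqref{eq:x}
started at $y_0$. By \eqref{eq:y-energy}, the difference
$\Xi_t=\|y_t\|_V^2-\|x'_t\|_V^2$ starts at zero and satisfies
\begin{align*}
 \dd\Xi={}&[\Xi+\eta\gamma^2b_V(y)+(\gamma^2-\gamma_0^2)q_V]\dd t+2\Xi\dd W_t\\
 &+2\langle(\gamma-\gamma_0)G_V^*y+\gamma_0G_V^*e_{0,t},\dd B_t\rangle_\fU .
\end{align*}
A bounded sequence in $V$ that tends to zero in $X$ tends weakly to zero in
$V$, and $G_V^*$ is compact. Hence, for every $\epsilon>0$,
$\|G_V^*u\|_\fU\le\epsilon\|u\|_V+C_\epsilon\|u\|_X$. Apply this to $e_{0,t}$,
using \eqref{eq:e-bound} and $\|e_{0,t}\|_V\le\|y_t\|_V+\|x'_t\|_V$. With
\eqref{eq:gamma}, \eqref{eq:y-mom}, and Gronwall's lemma, we obtain
\[
 \E[\Xi_T^2\mid\cG_0]\le C_{T,M}\,\epsilon^2+C_{T,M,\epsilon}\,\eta^2
 \qquad\text{on }\{r(y_0)\le M\}.
\]
In view of \eqref{eq:tails}, $\Xi_T\to0$ in probability for each $T$. Moreover,
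\[
 |\phi(y_T)-\phi(x_T)|\le(2\wedge|\Xi_T|)+2\bigl(1\wedge\cE_T\|y_0-x_0\|_V\bigr).
\]
By \eqref{eq:tails}, the expectation of the last term tends to zero as
$T\to\infty$, uniformly in $n$. This proves \eqref{eq:phi} for $\tnu_n$, and
Lemma~\ref{lem:weight} transfers it to $\nu_n$.

\emph{Step 5: convergence in $V$.}
By (a) and Skorokhod's theorem, there are $u_n\sim\nu_n$ and $u\sim\nu_*$ with
$u_n\to u$ almost surely in $X$. Lower semicontinuity and bounded convergence
give $\E(\phi(u)-\phi(u_n))_+\to0$. With \eqref{eq:phi}, it follows that
$\phi(u_n)\to\phi(u)$ in $L^1$. Every subsequence thus has a further
subsequence along which $\|u_n\|_V\to\|u\|_V$ almost surely. Along it, $u_n$
converges to $u$ weakly in $V$, and hence strongly. So $\|u_n-u\|_V\to0$ in
probability. For $\alpha<q_*$, the variables $\|u_n-u\|_V^\alpha$ are uniformly
integrable by \eqref{eq:tails}. This proves (d).
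\end{proof}

\begin{remark}[Scope]
Uniqueness of the invariant measure at fixed $\eta$ is neither assumed nor
proved. For a particular $G$ with $m_G=0$, the theorem gives $o(\eta^{1/2})$
and does not identify the next term. Part (d) carries no rate.
\end{remark}

\section{Hamiltonian transport models}\label{sec:models}
It remains to decide when the leading constant is positive. The support of $Z$
in $V$ is the $V$-closure of $G\fU$, and $\Pi^\perp F$ is continuous on $V$.
Therefore
\begin{equation}\label{eq:criterion}
 m_G>0\quad\Longleftrightarrow\quad F(Ge)\notin\cH\ \text{ for some }e\in\fU .
\end{equation}
The standing hypotheses are verified in \cite[Section~5]{CG} for the drifts
below, with the functionals $\rho$ specified there and any $\psi$ satisfying
(H4). The spaces are $V=H^s$ and $X=H^{s'}$ on $\T^d=(\R/2\pi\mathbb Z)^d$,
where $d/2+1<s'<s-1$.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=*]
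\item Mean-zero active scalars on $\T^2$:
$F(\omega)=\nabla^\perp(-\Delta)^{-\beta/2}\omega\cdot\nabla\omega$, with
$1\le\beta\le2$. The endpoints are the surface quasi-geostrophic and Euler
equations.
\item Ideal magnetohydrodynamics for mean-zero divergence-free fields on
$\T^2$: $F(u,b)$ is the Leray projection of
$(u\cdot\nabla u-b\cdot\nabla b,\ u\cdot\nabla b-b\cdot\nabla u)$.
\item EPDiff: $F(m)=u\cdot\nabla m+(\nabla u)^{\mathsf T}m+(\nabla\cdot u)m$,
with $m=(I-\ell^2\Delta)^ku$, $\ell>0$, and $k\ge1$ an integer. The mean-zero
Hunter--Saxton equation has the same form, with $d=1$ and $m=-u_{xx}$.
\item Camassa--Holm ($b=2$) and Degasperis--Procesi ($b=3$):
$F(u)=(1-\partial_x^2)^{-1}(um_x+bu_xm)$, with $m=u-u_{xx}$.
\end{enumerate}

\subsection{Rank-one forcing}
A single forced direction suffices to attain all the rates of
Theorem~\ref{thm:main}.

\begin{proposition}[Sharpness in each model]\label{prop:models}
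In each of \textup{(M1)--(M4)} and for each integer $N\ge1$, there is a
trigonometric polynomial $\varphi_N\in V$ with $F(\varphi_N)\ne0$ such that
$\varphi_N$ and $F(\varphi_N)$ have disjoint Fourier supports, both outside the
open ball of radius $N$. If $\fU=\R$ and $G1=\varphi_N$, then, uniformly over
$\nu\in\cJ_\eta$,
\[
 \dBL(\nu,\nu_*)\sim\frac{8}{\sqrt\pi\,a_0^2}\,\|F(\varphi_N)\|_X^{1/2}\,\eta^{1/2}.
\]
\end{proposition}

\begin{proof}
For (M1), with $\nabla^\perp=(-\partial_2,\partial_1)$, take
$\varphi_N=\cos Nx_1+\cos2Nx_2$. Then
\[
 F(\varphi_N)=2N^{2-\beta}(1-2^{-\beta})\sin Nx_1\sin2Nx_2 .
\]
For (M2), take $b=0$ and let $u$ have this function $\varphi_N$ as its
vorticity. The curl of the first component of $F$ is, up to sign, the preceding
expression with $\beta=2$. The second component vanishes.

For (M3), take $\varphi_N=(\cos Nx_1)\mathbf e_1$. Then $u=\lambda\varphi_N$
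for some $\lambda>0$, and
$F(\varphi_N)=-\frac32\lambda N(\sin2Nx_1)\mathbf e_1$. For (M4), take
$\varphi_N=\cos Nx$. Then
\[
 F(\varphi_N)=-\frac{(1+b)N(1+N^2)}{2(1+4N^2)}\sin2Nx .
\]
In every case $F(\varphi_N)$ is orthogonal to $\cH=\R\varphi_N$. Since $Z$ is a
standard Gaussian multiple of $\varphi_N$, we have
$m_G=\sqrt{2/\pi}\,\|F(\varphi_N)\|_X^{1/2}$. Apply Theorem~\ref{thm:main}(a).
\end{proof}

\subsection{Finite-mode forcing}
For several of the equations, the criterion \eqref{eq:criterion} can be read
off from the forced frequencies.

\begin{proposition}[Finitely many forced modes]\label{prop:finite}
Suppose that the union $\mathcal S$ of the Fourier supports of the elements of
$G\fU$ is finite and nonempty.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For two-dimensional Euler, $m_G=0$ if and only if $\mathcal S$ lies on a
line through the origin or on a circle centered at the origin.
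\item For Camassa--Holm, Degasperis--Procesi, Hunter--Saxton, and
one-dimensional EPDiff, $m_G=0$ if and only if $\mathcal S=\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $\cH=G\fU$ is finite-dimensional. It is not a finite union of proper
subspaces, so some $\varphi\in\cH$ has Fourier support equal to $\mathcal S$.

(a) Parallel frequencies do not interact in the Euler nonlinearity, and neither
do frequencies of equal length. Thus $F=0$ on $\cH$ in the two stated cases.
Conversely, if $m_G=0$, then $F(\cH)\subset\cH$ by \eqref{eq:criterion}. The
ordinary differential equation $\dot\omega=-F(\omega)$ on $\cH$, started at
$\varphi$, then defines an Euler flow with Fourier support $\mathcal S$.
Elgindi, Hu, and \v Sver\'ak \cite[Theorem~5.1]{EHS} proved that an Euler flow
on $\T^2$ with finite Fourier support is stationary, and that its support lies
on such a line or circle.

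(b) Constants are annihilated by $F$. If $\varphi$ has degree $N\ge1$, the
coefficient of $e^{2iNx}$ in $um_x+bu_xm$ is
$i(1+b)N\widehat u(N)\widehat m(N)\ne0$; here $b=2$ in (M3). So $F(\varphi)$
has degree $2N$ and does not belong to $\cH$.
\end{proof}

\appendix
\section{Forcing with dense range}\label{sec:dense}
If $G$ has dense range, then $m_G=0$ and the error is $o(\eta^{1/2})$. We show
that this bound cannot be improved within that class. Fix one of (M1)--(M4),
together with $\rho$ and $\psi$, and let $\fU$ be infinite-dimensional. Making
the dependence on $G$ explicit, set
\[
 \mathsf d_\eta(G)=\inf_{\nu\in\cJ_\eta(G)}\dBL(\nu,\nu_*(G)).
\]

\begin{theorem}[Generic optimality of the exponent]\label{thm:generic}
Let $\kappa(\eta)>0$ tend to zero as $\eta\downarrow0$. For a residual set of
operators $G\in\HS(\fU,V)$, the range of $G$ is dense in $V$ and
\[
 \limsup_{\eta\downarrow0}\frac{\mathsf d_\eta(G)}{\kappa(\eta)\eta^{1/2}}=\infty .
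\]
\end{theorem}

\begin{proof}
\emph{Step 1: lower semicontinuity.}
Fix $\eta$, let $G_n\to G$, and take $\nu_n\in\cJ_\eta(G_n)$. By
Proposition~\ref{prop:tail}, a subsequence converges weakly on $X$ to a
probability $\nu$, which satisfies the same tail bound and is carried by $V$.
Choose initial states $v_0^n\sim\nu_n$ and $v_0\sim\nu$ with $v_0^n\to v_0$
almost surely in $X$. Solve \eqref{eq:scaled} with coefficients $G_n$ and $G$
and common noises. Let $\tau$ be the first time at which either $V$-norm is at
least $M$. The map $u\mapsto a_\eta(u)u$ is $X$-Lipschitz on $K_M$. Hence (H2),
It\^o's formula, and Gronwall's lemma give
\[
 \E\bigl[\|v^n_{t\wedge\tau}-v_{t\wedge\tau}\|_X^2\mid\cF_0\bigr]
 \le C_{M,t}\bigl(\|v_0^n-v_0\|_X^2+\|G_n-G\|_{\HS(\fU,V)}^2\bigr).
\]
By \eqref{eq:exit}, $\PP(\tau\le t)\to0$ as $M\to\infty$, uniformly in $n$.
Thus $v^n_t\to v_t$ in probability in $X$, and $\nu\in\cJ_\eta(G)$. Also
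$\nu_*(G_n)\to\nu_*(G)$ weakly, by \eqref{eq:nustar}. Applying this to nearly
minimizing measures $\nu_n$ shows that $\mathsf d_\eta$ is lower
semicontinuous.

\emph{Step 2: two dense sets.}
The finite-rank operators $G_0$ whose ranges consist of trigonometric
polynomials are dense in $\HS(\fU,V)$. Given such a $G_0$, choose a unit vector
$e\in\ker G_0$. For $\varphi\in V$ and $\epsilon>0$, the operator
$G=G_0+\epsilon\langle e,\cdot\rangle_\fU\,\varphi$ has range
$G_0\fU+\R\varphi$.

Take $\varphi=\varphi_N$ from Proposition~\ref{prop:models}, with $N$ larger
than every frequency of $G_0$. Then $F(Ge)$ is nonzero and orthogonal to this
range. By \eqref{eq:criterion}, the set $\{G:m_G>0\}$ is dense. Next let
$(u_j)$ be dense in $V$. The choice $\varphi=u_j$ shows that the open sets
\[
 \mathcal U_{j,k}=\{G:\|Gh-u_j\|_V<1/k\text{ for some }h\in\fU\}
\]
are dense.

\emph{Step 3: the category argument.}
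By Step~1, the sets
\[
 \mathcal V_k=\bigcup_{0<\eta<1/k}
 \{G:\mathsf d_\eta(G)>k\,\kappa(\eta)\eta^{1/2}\}
\]
are open. By Theorem~\ref{thm:main}(a) they contain $\{m_G>0\}$, so they are
dense. The intersection of all $\mathcal U_{j,k}$ and all $\mathcal V_k$ is
residual, and each of its elements has both stated properties.
\end{proof}

\end{document}
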